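\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\T}{{\cal T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\card}{{\rm card}}
\newcommand{\head}[1]{\par\medskip{\bf #1}}
\newcommand{\runin}[1]{\par\smallskip{\it #1}}

\begin{document}

\title{Universal Grammar-Based Codes for Binary Trees:\\ Existence and Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Yang, and Kieffer gave a sufficient condition for universal coding of binary tree sources, based on the size of a grammar that generates the tree. For leaf-centric and depth-centric sources, we prove their redundancy bound with a smaller, nondeterministic grammar. The resulting code is asymptotically optimal whenever depth is negligible compared with the number $n$ of leaves. For families closed under left-right reorientation, this condition is also necessary for any universal code to exist. For arbitrary families, we reduce existence to the coding of a single path. On the two families of Zhang, Yang, and Kieffer, our code has redundancy $O(n^{-1/3})$ and $O(n^{-1}\log^2 n)$ per leaf, where earlier bounds were no better than $O(\log\log n/\log n)$. Both rates are optimal. We also determine the order of the minimax redundancy under a depth constraint, and the optimal leading constant in the original bound for general dominated sources.
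\end{abstract}

\section{Introduction}

An asymptotic theory of lossless compression for random binary trees was set up by Zhang, Yang, and Kieffer \cite{zyk}. It raises two questions: which families of sources have a universal code, and how fast can the redundancy tend to zero? The present paper addresses both. We first give the concepts needed to state the results.

\runin{Binary Tree Sources.} A binary tree is a finite rooted tree in which every non-leaf vertex has two ordered children. Let $\T$ be the set of binary trees with at least two leaves, let $t^*$ be the one-vertex tree, and let $\T^*=\T\cup\{t^*\}$. We write $|t|$ for the size of $t$ (its number of leaves), $d(t)$ for its depth, and $V^1(t)$ for its set of non-leaf vertices. The final subtree $t(v)$ consists of the vertex $v$ and its descendants, and $t_L,t_R$ are the final subtrees at the children of the root. Let $\T_n$ be the set of trees of size $n$. A binary tree source consists of a partition of $\T$ into finite sets $F$ and a function $P$ which is a probability distribution on each $F$.

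\runin{Leaf-Centric and Depth-Centric Sources.} We treat these two models together, using an index $\kappa\in\{1,2\}$. Define the {\it label} $\tau(t)$ of a tree and an operation $\oplus$ by
$$\begin{array}{lll}
\kappa=1:& \tau(t)=|t|,& i\oplus j=i+j,\\
\kappa=2:& \tau(t)=d(t)+1,& i\oplus j=\max(i,j)+1.
\end{array}$$
In both cases $\tau(t^*)=1$, $\tau(t)=\tau(t_L)\oplus\tau(t_R)$, and $\tau(t)\le |t|$. The label of a vertex $v$ is $\tau(t(v))$. Let $\Sigma_\kappa$ be the set of nonnegative functions $\sigma$ on pairs of positive integers such that $\sum_{i\oplus j=m}\sigma(i,j)=1$ for each $m\ge2$. Then
$$P_\sigma(t)=\prod_{v\in V^1(t)}\sigma\big(\tau(t(v)_L),\tau(t(v)_R)\big)$$
is a probability distribution on each set $F_m=\{t:\tau(t)=m\}$. We denote its expectation by $\E_m$. The source is called leaf-centric if $\kappa=1$ and depth-centric if $\kappa=2$. These are the models of \cite{kys,zyk}, with the depth indices shifted by one.

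\runin{Universal Codes.} A code $\psi$ is a one-to-one map from $\T$ onto a prefix-free set of binary strings, and $L[\cdot]$ denotes string length. Throughout, $\log$ is to base two. The pointwise redundancy of $\psi$ at a tree $t$ with $P(t)>0$ is $|t|^{-1}\{L[\psi(t)]+\log P(t)\}$. For the sources above, the average redundancy is
$$R_m(\psi,\sigma)=\E_m\left[|t|^{-1}\{L[\psi(t)]+\log P_\sigma(t)\}\right].$$
The code is asymptotically optimal for $\sigma$ if $R_m(\psi,\sigma)\to0$. It is universal for a family if it is asymptotically optimal for every member.

The letters $C,c$ denote positive absolute constants which may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. We put $\gamma(x)=x\ln(e/x)$, with $\gamma(0)=0$. This function is increasing and concave on $[0,1]$, and agrees up to constant factors with the function of the same name in \cite{zyk}.

\runin{Earlier Work.} Let $N(t)$ be the number of distinct final subtrees of $t$, and let $r(t)=N(t)/|t|$. For a positive integer $K$, let $\Lambda_K$ be the set of $\lambda:\T^*\to(0,1]$ such that
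$$\lambda(t)\le\lambda(t_L)\lambda(t_R)\quad(t\in\T),\qquad 1\le\sum_{t\in\T_n}\lambda(t)\le n^K\quad(n\ge1).$$
A source is {\it dominated} if $P\le\lambda$ for some $\lambda$ in some $\Lambda_K$. The main result of \cite{zyk}, its Theorem 2, gives a code $\phi_0$ for which
\begin{equation}
|t|^{-1}\{L[\phi_0(t)]+\log\lambda(t)\}\le CK\gamma(r(t)),\qquad\lambda\in\Lambda_K.
\label{old}\end{equation}
Thus $\phi_0$ is asymptotically optimal for every dominated source for which the mean of $r(t)$ tends to zero, a condition called the Representation Ratio Negligibility (RRN) Property. Universality is deduced there for two families. The family $\Sigma_1^*$ consists of the $\sigma\in\Sigma_1$ with $(i+j)/\min(i,j)$ bounded on the support of $\sigma$. The family $\Sigma_2^*$ consists of the $\sigma\in\Sigma_2$ on whose support $|i-j|$ is bounded and is determined by $i\oplus j$.

Hucke and Lohrey \cite{hl} and Ganardi et al.\ \cite{ghls} obtained pointwise bounds for these families, including $O(\log\log n/\log n)$ for $\Sigma_1^*$, where $n=|t|$. Using tree grammars, they also treated {\it monotone} sources, for which $\sigma$ is nonincreasing in each argument. Further sources with the RRN Property are given in \cite{slw}. The most inclusive code known to us is the hypersuccinct code of Munro et al.\ \cite{mnsw}. Among leaf-centric and depth-centric sources, it covers the monotone ones and the {\it fringe-dominated} ones, in which only $o(n/\log\log n)$ vertices have subtree size above a threshold of order $\log n$. The redundancy bounds in \cite{mnsw} are of order $\log\log n/\log n$ or larger.

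\runin{Summary of Results.} We construct one code $\phi$, which does not depend on the source, and prove the following.
\begin{itemize}
\item For all leaf-centric and depth-centric sources, $r(t)$ in (\ref{old}) can be replaced by a smaller ratio $g(t)$, and the RRN Property by the strictly weaker condition $\E_m[d(t)/|t|]\to0$. A family closed under reorientation has a universal code if and only if all its members satisfy this condition, and then $\phi$ is such a code (Theorem 2).
\item An arbitrary family of such sources has a universal code if and only if one distinguished root-to-leaf path can be coded universally (Theorem 3).
\item For leaf-centric sources with $n$ leaves and mean depth at most $h$, the minimax redundancy is of order $((h-\log n)/n)^{1/3}$. The optimal rate for $\Sigma_1^*$ is $n^{-1/3}$ (Theorem 4).
\item For depth-centric sources with depth $d$ and harmonic mean size at least $n$, the minimax redundancy is of order $\Phi(n,d)/n$, where
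$$\Phi(n,d)=d^2\ln\left(1+\sqrt{n/d^3}\right).$$
The optimal rate for $\Sigma_2^*$ is $n^{-1}\log^2n$ (Theorem 5).
\item For general dominated sources, the optimal form of (\ref{old}) is $(K+1)r\log(1/r)+O_K(r)$. In that generality, therefore, no code improves the order of (\ref{old}) as a function of $r$ (Theorem 6).
\end{itemize}
The code $\phi$ attains all of these rates.

\runin{Outline of the Code.} The grammar of \cite{zyk} has one variable for each distinct final subtree. Ours has one variable for each distinct label, and so may generate many trees. We transmit the grammar together with the number of uses of each rule, and then identify the derivation. Coding an object through its derivation is an old idea \cite{cameron}, and the second stage is enumerative coding \cite{cover}. The closest precedent for our analysis is the work of Csisz\'ar and Shields \cite{cs} on renewal and Markov renewal processes, where counting types as one counts integer partitions leads to fractional powers of $n$. Our lower bounds use the classical device of averaging over a random source \cite{davisson}.

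Sec.\ II specifies the code and bounds its codeword lengths. Sec.\ III deals with the existence of universal codes. Secs.\ IV, V, and VI give the optimal rates for leaf-centric, depth-centric, and dominated sources, respectively.

\section{Implementation of the Code}

In this section we fix $\kappa$ and a tree $t\in\T$, and write $n=|t|$, $d=d(t)$. After some counting facts, we describe the two steps of a code $\phi_\kappa$, work an example, and prove a performance bound.

\subsection{Counting Vertices}

For $v\in V^1(t)$, let $s(v)$ be the smaller of the labels of the two children of $v$.

\head{Lemma 1.} For every real $x>0$,
\begin{align}
\card\{v\in V^1(t):s(v)\ge x\}&\le n/x,\label{light}\\
\card\{v\in V^1(t):|t(v)|\ge x\}&\le 6n(1+d-\log n)/x.\label{large}
\end{align}

{\it Proof.} The vertices with label at least $x$, if there are any, form a tree containing the root. The childless vertices of this tree are the roots of disjoint final subtrees of $t$ of size at least $x$, so there are at most $n/x$ of them. The vertices with two children in this tree are one fewer in number. This proves (\ref{light}).

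Let $H_v$ be the binary entropy of the ratio $|t(v)_L|/|t(v)|$. The sum $\sum_v|t(v)|H_v$ over $V^1(t)$ telescopes to $n\log n$. The sum $\sum_v|t(v)|$ is the sum of the depths of the leaves, and is at most $nd$. Hence
$$\sum_v|t(v)|(1-H_v)\le n(d-\log n).$$
By (\ref{light}) for $\kappa=1$, at most $4n/x$ vertices have both children of size at least $x/4$. Every other vertex with $|t(v)|\ge x$ has a child of size less than $|t(v)|/4$, so that $1-H_v>1/6$. There are at most $6n(d-\log n)/x$ of these, and (\ref{large}) follows.

\subsection{First Encoding Step}

A vertex with label $m$ whose ordered children have labels $i,j$ is said to use the rule $m\to(i,j)$. The {\it label grammar} of $t$ consists of all rules used in $t$. Its start variable is $\tau(t)$ and its terminal variable is $1$. Let $f(\rho)$ be the number of vertices using rule $\rho$, let $G=G(t)$ be the number of rules, and put
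$$g(t)=G(t)/|t|.$$
We assign to the rule $m\to(i,j)$ the {\it cell} $(m,s,o)$, where $s=\min(i,j)$, and $o$ is $1$ if $i>j$ and $0$ otherwise. A rule is determined by its cell.

\head{Lemma 2.} We have $d\le G<N(t)$ and $G\le4n^{2/3}d^{1/3}$.

{\it Proof.} Labels decrease strictly along a path, so $G\ge d$. Vertices with equal final subtrees use the same rule, so $G\le N(t)-1$. For $x,y>0$, at most $2xy$ cells have $s<x$ and $m\le y$. At most $n/x$ vertices have $s(v)\ge x$. At most $nd/y$ non-leaf vertices have label above $y$, because $\sum_v|t(v)|\le nd$. Thus $G\le2xy+n/x+nd/y$. Take $x=(n/d)^{1/3}$ and $y=dx$.

\subsection{Second Encoding Step}

For integers $a,b\ge0$, {\it block} $(a,b)$ consists of the $Z_{ab}=2^{a+b+1}$ cells with $2^a\le m<2^{a+1}$ and $2^b\le s<2^{b+1}$. Let $H_{ab}$ be the number of rules of the label grammar in this block, and let $M_{ab}$ be the sum of their counts $f(\rho)$. The block is occupied if $H_{ab}>0$. The number $J$ of occupied blocks satisfies
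\begin{equation}
J\le\min\{G,\,(1+\log\tau(t))^2\}.
\label{J}\end{equation}
The codeword $\phi_\kappa(t)$ is the concatenation of four strings.
\begin{itemize}
\item $B_1$ is the Elias codeword \cite{elias} for $n$, of length $2\lfloor\log n\rfloor+1$.
\item $B_2$ gives $J$, followed by $a,b,H_{ab},M_{ab}$ for each occupied block. Each integer is written with $\lceil\log(n+1)\rceil$ bits.
\item $B_3$ gives the rules in each occupied block and their counts. For block $(a,b)$ there are at most
$$A_{ab}=\binom{Z_{ab}}{H_{ab}}\binom{M_{ab}-1}{H_{ab}-1}$$
possibilities, and we write an index of $\lceil\log A_{ab}\rceil$ bits.
\item For each label $m\ge2$, list in breadth-first order the rules used at the vertices with label $m$, and let $f_m$ be the length of this list. Given the counts, the collection of lists has
$$\Gamma=\prod_mf_m!\Big/\prod_\rho f(\rho)!$$
possible values. $B_4$ is its index, written with $\lceil\log\Gamma\rceil$ bits.
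\end{itemize}
The indices can be computed and inverted in time polynomial in $n$ by the method of \cite{cover}.

\runin{Decoding and the Prefix Condition.} When the codeword is read from the left, the end of each field is determined by the bits already read. The prefix condition therefore holds. The start variable is the largest left member of a rule. The decoder grows $t$ in breadth-first order, expanding each vertex with label $m\ge2$ by the next unused entry in the list for $m$.

Finally, $\phi(t)$ is the shortest of $\phi_0(t),\phi_1(t),\phi_2(t)$, preceded by two bits which say which one was chosen.

\subsection{Encoding Example}

{\it Example 1.} Let $\kappa=1$, and let $t_L,t_R$ be the two different trees with three leaves. The rules are
$$6\to(3,3),\qquad3\to(2,1),\qquad3\to(1,2),\qquad2\to(1,1),$$
with counts $1,1,1,2$. The first rule lies in block $(2,1)$, where $A_{21}=16$. The others lie in block $(1,0)$, where $A_{10}=\binom43\binom32=12$. Thus $B_3$ has eight bits. Since $\Gamma=2$, the string $B_4$ is one bit, which tells the decoder which rule to use at the left child of the root.

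\subsection{Performance Bound}

\head{Theorem 1.} Let $\sigma\in\Sigma_\kappa$ and $P_\sigma(t)>0$, and put $D=L[\phi(t)]+\log P_\sigma(t)$.
\begin{itemize}
\item[{\bf (a)}] $D\le Cn\gamma(g(t))$.
\item[{\bf (b)}] If $\kappa=1$ and $\card\{v\in V^1(t):|t(v)|\ge x\}\le W/x$ for all $x>0$, then $D\le C(nW)^{1/3}$.
\item[{\bf (c)}] If $\kappa=2$, then $D\le C\Phi(n,d)$.
\end{itemize}

{\it Proof.} The multinomial theorem, applied for each label, gives $\Gamma P_\sigma(t)\le1$. Hence
\begin{equation}
D\le\sum_{a,b}\log A_{ab}+CJ\log n.
\label{basic}\end{equation}
Sums over pairs $a,b$ extend over the occupied blocks.

We need some estimates for the decreasing function $\beta(x)=1/(1+x^2)$, $x\geq 0$. Let $S>0$. If positive numbers $x_v$ satisfy $\card\{v:x_v\ge x\}\le Y/x$ for all $x>0$, then
\begin{equation}
\sum_v\ln\frac1{\beta(x_v/S)}=\int_0^\infty\card\{v:x_v\ge Sy\}\frac{2y\,dy}{1+y^2}\le\frac{\pi Y}S.
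\label{k1}\end{equation}
For each integer $k\ge1$, the inequality $\beta(y)^k\le1/(1+ky^2)$ gives
\begin{equation}
\sum_{b\ge0}2^b\beta(2^b/S)^k\le\sum_{j\ge1}\beta\left(\frac j{2S}\right)^k\le2S\int_0^\infty\frac{dy}{1+ky^2}=\frac{\pi S}{\sqrt k}.
\label{k2}\end{equation}
Dividing by $k$ and summing over $k$, we obtain
\begin{equation}
\sum_{b\ge0}2^b\ln\frac1{1-\beta(2^b/S)}=\sum_{b\ge0}2^b\ln(1+S^24^{-b})\le9S.
\label{k3}\end{equation}

{\it Part (a).} Put $S=n/G$ and $y_{ab}=S^{-2}\beta(2^b/S)$. We use $\binom ZH\le y^{-H}e^{yZ}$, which holds for all $y>0$. Choose one vertex using each rule. Applying (\ref{light}) and (\ref{k1}) to the numbers $s(v)$ of these vertices gives
$$\sum_{a,b}H_{ab}\ln(1/y_{ab})\le2G\ln S+\pi G.$$
Occupied blocks have $2^a\le n$, so (\ref{k2}) gives $\sum y_{ab}Z_{ab}\le S^{-2}\cdot4n\cdot\pi S=4\pi G$. Moreover,
$$\prod_{a,b}\binom{M_{ab}-1}{H_{ab}-1}\le\prod_{a,b}\binom{M_{ab}}{H_{ab}}\le\binom nG\le(eS)^G.$$
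Altogether, $\sum\ln A_{ab}\le3G\ln(n/G)+(5\pi+1)G$. By (\ref{J}), the term $J\log n$ is at most $2G\log(n/G)$ if $G\le\sqrt n$, and at most $C\sqrt n\le CG$ otherwise. Part (a) now follows from (\ref{basic}).

{\it Part (b).} The number $A_{ab}$ is at most the number of ways to write $M_{ab}$ as an ordered sum of $Z_{ab}$ nonnegative integers. The latter is the coefficient of $z^{M_{ab}}$ in $(1-z)^{-Z_{ab}}$. For any numbers $z_{ab}\in(0,1)$, therefore,
\begin{equation}
\sum_{a,b}\ln A_{ab}\le\sum_{a,b}M_{ab}\ln\frac1{z_{ab}}+\sum_{a,b}Z_{ab}\ln\frac1{1-z_{ab}}.
\label{gf}\end{equation}
Put $X=(nW)^{1/3}$, $S=n/X$, and $S'=W/X$, so that $SS'=X$. Take $z_{ab}=\beta(2^a/S')\beta(2^b/S)$. By (\ref{k1}), the first sum on the right of (\ref{gf}) is at most $\pi W/S'+\pi n/S=2\pi X$. Expanding the logarithm and using (\ref{k2}) twice, we see that the second is at most
$$2\sum_{k\ge1}\frac1k\cdot\frac{\pi S'}{\sqrt k}\cdot\frac{\pi S}{\sqrt k}=\frac{\pi^4}3X.$$
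The hypothesis with $x=n$ gives $W\ge n$, so $J\log n\le(1+\log n)^3\le CX$.

{\it Part (c).} Note that
\begin{equation}
(\ln2)\min\{\sqrt{nd},\,d^2\}\le\Phi(n,d)\le\sqrt{nd}.
\label{Phi}\end{equation}
Since $\log n\le d<n$, (\ref{J}) gives $J\log n\le C\min\{\sqrt n,d^2\}\le C\Phi(n,d)$. Occupied blocks have $2^a,2^b\le2d$. Taking $z_{ab}=\beta(2^b/S)$ in (\ref{gf}), we get
$$\sum_{a,b}\ln A_{ab}\le\frac{\pi n}S+8d\sum_{b:\,2^b\le2d}2^b\ln(1+S^24^{-b}).$$
If $n\le d^3$, take $S=\sqrt{n/d}$. By (\ref{k3}), the right side is at most $C\sqrt{nd}\le C\Phi(n,d)$. If $n>d^3$, take $S=n/d^2$. Using $1+S^24^{-b}\le(1+S^2/d^2)(1+d^24^{-b})$ and (\ref{k3}), we bound the right side by
$$\pi d^2+32d^2\ln(1+n^2/d^6)+72d^2\le C\Phi(n,d).$$
This completes the proof.

\head{Remark.} The same construction encodes a list of disjoint final subtrees of $t$, taken one after another, when the decoder knows $n$ and the labels of their roots. If these subtrees use $G'$ distinct rules in all, the proof of (a) shows that the codeword length exceeds the sum of their values of $-\log P_\sigma$ by at most $Cn\gamma(G'/n)$.

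\section{Families For Which a Universal Code Exists}

This section gives a condition under which $\phi$ is asymptotically optimal, together with a converse. We first prove two lemmas which bound redundancy from below. Fix $\kappa$, and for $\sigma\in\Sigma_\kappa$ put
$$\varepsilon_m=(\E_m|t|^{-2})^{1/2}.$$
Then $\E_m|t|^{-1}\le\varepsilon_m\le1/m$. We write $x^+=\max(x,0)$.

\head{Lemma 3.} If $Q\ge0$ and $\sum_{t\in F_m}Q(t)\le1$, then
$$\E_m\left[|t|^{-1}\left(\log\frac{Q(t)}{P_\sigma(t)}\right)^+\right]\le2\varepsilon_m.$$
The same holds for any distribution on $F_m$ in place of $P_\sigma$. In particular, $R_m(\psi,\sigma)\ge-2\varepsilon_m$ for every code $\psi$.

{\it Proof.} Use $\log y\le2\sqrt y$ and the Cauchy--Schwarz inequality. For the last statement, take $Q(t)=2^{-L[\psi(t)]}$ and use Kraft's inequality.

\runin{Reorientation.} We call $\sigma'\in\Sigma_\kappa$ a reorientation of $\sigma$ if
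$$\sigma'(i,j)+\sigma'(j,i)=\sigma(i,j)+\sigma(j,i)\quad\hbox{for all }i,j.$$
Thus $\sigma'$ differs from $\sigma$ only in its preferences between left and right. Any family defined by a condition on the distribution of the unordered tree is closed under reorientation. Examples are $\Sigma_1^*$, $\Sigma_2^*$, and the fringe-dominated families.

For $i<j$, let $\nu_{ij}(t)$ be the number of vertices whose children have the labels $i,j$ in either order. Put
$$U(t)=\sum_{i<j}\log(1+\nu_{ij}(t)),\qquad u_m=\E_m[U(t)/|t|].$$

\head{Lemma 4.} Let $\sigma\in\Sigma_\kappa$, and let $\psi$ be any code.
\begin{itemize}
\item[{\bf (a)}] For each $m$, some reorientation $\sigma'$ of $\sigma$ satisfies $R_m(\psi,\sigma')\ge u_m/8-2\varepsilon_m$.
\item[{\bf (b)}] Let $a_m>0$ satisfy $\varepsilon_m/a_m\to0$. Suppose that $R_m(\phi,\sigma')/a_m$ is bounded above, uniformly in $m$ and in the reorientation $\sigma'$. Then some reorientation $\sigma'$ satisfies
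$$\limsup_m R_m(\psi,\sigma')/a_m\ge\tfrac18\limsup_mu_m/a_m.$$
\end{itemize}

{\it Proof.} Obtain $\bar t$ from $t$ by exchanging the two subtrees at every vertex whose left child has a strictly larger label than its right child. Then $t$ corresponds bijectively to $\bar t$ together with one bit for each vertex of $\bar t$ with unequal child labels, the bit recording whether an exchange took place. Summing over these bits shows that $\bar t$ has the same distribution under all reorientations. The quantities $|t|$, $d(t)$, and $\nu_{ij}(t)$ depend only on $\bar t$.

Let $\theta_{ij}$, $i<j$, be independent and uniform on $[0,1]$. Let $\sigma_\theta$ be the reorientation with $\sigma_\theta(i,j)=\theta_{ij}(\sigma(i,j)+\sigma(j,i))$ for $i<j$, and let $\bar P$ be the mean of $P_{\sigma_\theta}$ over $\theta$. Write
$$L[\psi(t)]+\log P_{\sigma_\theta}(t)=\{L[\psi(t)]+\log\bar P(t)\}+\log\frac{P_{\sigma_\theta}(t)}{\bar P(t)}.$$
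By Lemma 3, the first term divided by $|t|$ has mean at least $-2\varepsilon_m$. The tree $\bar t$ is independent of $\theta$. Given both, the bits are independent, and those belonging to the pair $i<j$ are Bernoulli trials with parameter $\theta_{ij}$. Hence the conditional mean of the second term given $\bar t$ is $\sum_{i<j}I(\nu_{ij})$, where $I(k)$ is the mutual information between a uniform parameter and $k$ Bernoulli trials with that parameter.

We claim that $I(k)\ge\frac18\log(k+1)$. For $1\le k\le3$, this follows from $I(k)\ge I(1)=1-\frac12\log e>\frac14$. Let $k\ge4$. The number of successes is uniform on $\{0,\ldots,k\}$, and its conditional variance has mean $k/6$. An integer random variable of variance $V$ has entropy at most $\frac12\log(2\pi e(V+\frac1{12}))$, as one sees by adding an independent uniform variable on $[0,1]$ and comparing with a Gaussian. By Jensen's inequality,
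$$I(k)\ge\log(k+1)-\tfrac12\log\frac{\pi e(k+1)}3\ge\tfrac12\log(k+1)-0.76\ge\tfrac18\log(k+1).$$
We have shown that
\begin{equation}
\E_\theta R_m(\psi,\sigma_\theta)\ge u_m/8-2\varepsilon_m,
\label{avg}\end{equation}
which proves (a).

For (b), let $\psi'$ use one bit to select the shorter of $\psi(t)$ and $\phi(t)$. Its average redundancy exceeds that of either code by at most $\varepsilon_m$. In particular, $R_m(\psi',\sigma_\theta)/a_m$ is uniformly bounded above. The reverse Fatou lemma and (\ref{avg}) give
$$\E_\theta\limsup_mR_m(\psi',\sigma_\theta)/a_m\ge\tfrac18\limsup_mu_m/a_m.$$
Some $\theta$ attains at least the mean, and (b) holds with $\sigma'=\sigma_\theta$.

\runin{Depth Negligibility Property.} We say that $\sigma$ has the Depth Negligibility Property (DN Property) if
$$\lim_{m\to\infty}\E_m[d(t)/|t|]=0.$$
By Lemma 2, the RRN Property implies the DN Property. So does fringe domination, since a path has at most $x$ vertices of subtree size below $x$.

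\head{Theorem 2.} Let $\sigma\in\Sigma_\kappa$.
\begin{itemize}
\item[{\bf (a)}] For all $m$, $R_m(\phi,\sigma)\le C\gamma(\E_mg(t))\le C\gamma(\E_mr(t))$.
\item[{\bf (b)}] If $\sigma$ has the DN Property, then $\phi$ is asymptotically optimal for $\sigma$.
\item[{\bf (c)}] If $\sigma$ lacks the DN Property, then no code is universal for the reorientations of $\sigma$.
\end{itemize}
Consequently, for a family $\Sigma\subset\Sigma_\kappa$ closed under reorientation, the following are equivalent: $\Sigma$ has a universal code; $\phi$ is universal for $\Sigma$; every member of $\Sigma$ has the DN Property.

{\it Proof.} Part (a) follows from Theorem 1(a), Jensen's inequality, and Lemma 2. Lemma 2 also gives $\E_mg(t)\le4(\E_m[d(t)/|t|])^{1/3}$, so (b) follows from (a) and Lemma 3.

For (c), consider the $d(t)$ non-leaf vertices on a longest path of $t$. Their labels are distinct, and so their unordered pairs of child labels are distinct. Suppose that $q$ of them have two equal child labels. The subtrees leaving the path at these vertices are disjoint and have distinct labels, whence $q(q+1)/2\le|t|$. Each of the other vertices contributes at least $1$ to $U(t)$. Thus $U(t)\ge d(t)-\sqrt{2|t|}$, and
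$$u_m\ge\E_m[d(t)/|t|]-\sqrt{2/m}.$$
If the DN Property fails, then $\limsup u_m>0$. Part (a) shows that Lemma 4(b) applies with $a_m=1$, and (c) follows.

\runin{Example 2.} We show that the DN Property is strictly weaker than the RRN Property, and that $\phi_0$ cannot replace $\phi$ in Theorem 2(b).

First let $\kappa=2$. If $m$ is a power of two, use the rule $m\to(m-1,m-1)$. Otherwise use $m\to(m-1,1)$ or $m\to(1,m-1)$ according to a fair bit. Let the root label lie in $[2^k,2^{k+1})$. For $1\le j<k$, exactly $2^k$ vertices have label in $[2^j,2^{j+1})$, and at most $2^k$ vertices have a label of $2^k$ or more. So $|t|\sim k2^k$, and the DN Property holds. All but $O(2^k\log k)$ non-leaf vertices have label above $4k$. For large $k$, two such vertices have equal subtrees with probability at most $2^{-3k}$, since equal labels imply independent subtrees, each using at least $3k$ fair bits. A union bound shows that $r(t)\to1$ in probability.

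Now let $\kappa=1$. Put $m_1=2$, $\ell_j=\lceil m_j/j\rceil$, and $m_{j+1}=2(m_j+\ell_j)$. At sizes in the intervals $(m_j,m_j+\ell_j]$, split off one leaf, on a side chosen by a fair bit. At other sizes {\it bisect}, that is, use $m\to(\lfloor m/2\rfloor,\lceil m/2\rceil)$. The depth at size $n$ is at most $\lceil\log n\rceil+\sum_{m_j<n}\ell_j=o(n)$. In a tree of size $m_k\le4^k$, the subtrees of size $m_j$ contain a fraction $2^{k-j}m_j/m_k\le j/k$ of the leaves. Take $j=\lceil\sqrt k\rceil$. Every subtree of size at least $m_j$ uses at least $\ell_{j-1}$ fair bits, and $\ell_{j-1}/k\to\infty$. As before, $r(t)\to1$ in probability along the sizes $m_k$.

In both cases $-\log P_\sigma(t)\le|t|$, whereas the first two fields of $\phi_0(t)$ already have length $3(N(t)-1)$ when $N(t)>2$ \cite[Sec.\ II-C]{zyk}. Hence $\limsup R_m(\phi_0,\sigma)\ge2$, while $R_m(\phi,\sigma)\to0$.

\runin{Spines.} We turn to families which need not be closed under reorientation. Start at the root of $t$ and repeatedly move to the child with the larger label, taking the left child in a tie. The sequence $w(t)$ of rules used along this path is the {\it spine} of $t$. The probability $P_\sigma(w)$ of a spine is the product of the values of $\sigma$ on its rules. A prefix code $\chi$ on the set of spines is a {\it universal spine code} for $\Sigma$ if
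$$R'_m(\chi,\sigma)=\E_m\left[|t|^{-1}\{L[\chi(w(t))]+\log P_\sigma(w(t))\}\right]\to0,\qquad\sigma\in\Sigma.$$
It was observed in \cite{zyk} that path-like trees obstruct universal coding. The next result shows that every obstruction lies on a path.

\head{Theorem 3.} A family $\Sigma\subset\Sigma_\kappa$ has a universal code if and only if it has a universal spine code.

{\it Proof.} For a spine code $\chi$, put $X(t)=L[\chi(w(t))]+\log P_\sigma(w(t))$. By Kraft's inequality, $P_\sigma(t)2^{-X(t)}$ sums to at most $1$ over $F_m$. Lemma 3 gives
\begin{equation}
0\le\E_m[X(t)^+/|t|]\le R'_m(\chi,\sigma)+2/m.
\label{plus}\end{equation}

Suppose that $\psi$ is universal. Put $Q(t)=2^{-L[\psi(t)]}$ and $Q(w)=\sum_{w(t)=w}Q(t)$, and let $\chi$ have lengths $\lceil-\log Q(w)\rceil$. The function $Q'(t)=P_\sigma(w(t))Q(t)/Q(w(t))$ sums to $1$ over $F_m$, and
$$X(t)\le1+L[\psi(t)]+\log P_\sigma(t)+\log(Q'(t)/P_\sigma(t)).$$
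By Lemma 3, $R'_m(\chi,\sigma)\le R_m(\psi,\sigma)+3/m$. Together with (\ref{plus}), this shows that $\chi$ is universal.

Conversely, let $\chi$ be universal. Given $t$ of size $n$ and a positive integer $k\le n$, send $n$ and $k$ in $O(\log n)$ bits, and declare the root to be pending. Perform the following round $k$ times, or until no vertex is pending: choose the first pending vertex $v$ of largest label, send $\chi(w(t(v)))$, and replace $v$ by the non-leaf children which branch off this spine. Then encode the subtrees at the remaining pending vertices as in the Remark after Theorem 1. Let $\psi(t)$ be the shortest codeword obtained as $k$ varies. The decoder can follow each step, so $\psi$ is a code.

Fix $k\ge9$, and suppose that the largest pending label after $k$ rounds is $x$. Consider one vertex still pending with label $x$ and the $k-1$ non-root vertices chosen. All have labels at least $x$, and they have distinct parents $v$, each with $s(v)\ge x$. By (\ref{light}), $x\le n/k$. Separating the cases $s<\sqrt k$ and $s\ge\sqrt k$, we see that the remaining subtrees use at most $2x\sqrt k+n/\sqrt k\le3n/\sqrt k$ rules. If $v_1,v_2,\ldots$ are the chosen vertices, it follows that
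$$L[\psi(t)]+\log P_\sigma(t)\le\sum_{j}X(t(v_j))^++Cn\gamma(3/\sqrt k)+C\log n,$$
where the sum has at most $k$ terms.

Given the earlier rounds, $t(v_j)$ has distribution $P_\sigma$ on $F_l$, where $l$ is the label of $v_j$. Since $|t|\ge\max\{m,|t(v_j)|\}$, for every $M\geq 2$ we have
$$\E_m\frac{X(t(v_j))^+}{|t|}\le\sup_{l>M}\E_l\frac{X(t)^+}{|t|}+\frac1m\max_{2\le l\le M}\E_lX(t)^+.$$
Let $m\to\infty$ and then $M\to\infty$, and use (\ref{plus}). We obtain $\limsup_mR_m(\psi,\sigma)\le C\gamma(3/\sqrt k)$ for each $\sigma\in\Sigma$. As $k$ is arbitrary, Lemma 3 shows that $\psi$ is universal.

\runin{Example 3.} Let $\Sigma$ consist of all $\sigma\in\Sigma_\kappa$ for which $\sigma(s,j)$ and $\sigma(j,s)$ converge as $j\to\infty$, for each fixed $s$. This family contains the monotone sources. We show that it has a universal spine code.

Fix an integer $B\ge2$. Give a rule with cell $(m,s,o)$ the symbol $(s,o)$ if $s\le B$, and the symbol $*$ otherwise. Let $q$ be a positive rational distribution on these symbols. Give a spine with root label $m$ the weight $m^{-2}\prod q(\hbox{symbol})$, with an extra factor $(2s)^{-2}$ for each rule with symbol $*$. These weights sum to at most $1$. Mix them over the countably many pairs $(B,q)$ with positive coefficients, and let $\chi$ be a Shannon code for the mixture.

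Given $\sigma\in\Sigma$ and $B$, choose $q$ so that $q(*)\ge1/(2B)$ and each $q(s,o)$ exceeds $1-1/B$ times the corresponding limit of $\sigma$. With boundedly many exceptions, each rule of the spine with $s\le B$ then contributes at most $C/B$ to $X(t)$. A rule with $s>B$ contributes at most $3\log(2s)\le3s\log(2B)/B$, and the values $s$ along the spine sum to at most $|t|$. Hence $\limsup_mR'_m(\chi,\sigma)\le C(\log B)/B$ for every $B$, and $\chi$ is universal by (\ref{plus}).

By Theorem 3, $\Sigma$ has a universal code. With one more selector bit, a single code is universal for $\Sigma$ together with all sources having the DN Property.

\section{Optimal Coding of Leaf-Centric Binary Tree Sources}

In this section $\kappa=1$, so that $F_n=\T_n$. Define the minimax redundancy
$${\cal R}_1(n,h)=\inf_\psi\ \sup\{R_n(\psi,\sigma):\sigma\in\Sigma_1,\ \E_nd(t)\le h\}.$$
Every tree in $\T_n$ has depth between $\lceil\log n\rceil$ and $n-1$. Part (b) below thus covers all but the two smallest possible values of $h$.

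\head{Theorem 4.}
\begin{itemize}
\item[{\bf (a)}] For every $\sigma\in\Sigma_1$, the pointwise redundancy of $\phi$ at $t\in\T_n$ is at most $C((1+d(t)-\log n)/n)^{1/3}$.
\item[{\bf (b)}] For all sufficiently large $n$ and all integers $h$ with $\lceil\log n\rceil+2\le h\le n$,
$${\cal R}_1(n,h)\asymp\left(\frac{h-\log n}n\right)^{1/3}.$$
\item[{\bf (c)}] For every $\sigma\in\Sigma_1^*$, the pointwise redundancy of $\phi$ on $\T_n$ is $O(n^{-1/3})$. For every code $\psi$, there is a $\sigma\in\Sigma_1^*$ with $\limsup_nn^{1/3}R_n(\psi,\sigma)>0$.
\end{itemize}

Before the proof, we record an occupancy bound. Let ${\cal E}_1,\ldots,{\cal E}_p$ be independent random finite sets, and suppose that $\mu_\rho=\sum_j\Pr[\rho\in{\cal E}_j]$ is at most $\mu$ for every $\rho$. Then $\rho$ lies in their union with probability at least $1-e^{-\mu_\rho}\ge\mu_\rho/(1+\mu)$. Hence
\begin{equation}
\E\,\card\Big(\bigcup_j{\cal E}_j\Big)\ge\frac1{1+\mu}\sum_j\E\,\card({\cal E}_j).
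\label{occ}\end{equation}
We shall apply this to sets of pairs $i<j$ which occur as child labels in $t$. The number of such pairs is at most $U(t)$.

{\it Proof of Theorem 4.} Part (a) follows from Theorem 1(b) and (\ref{large}). The upper bound in (b) then follows by Jensen's inequality.

{\it Lower bound in (b).} We construct a source whose trees contain many independent paths that seldom use the same rule. Let $n\ge128$, and put
$$\ell=\min\{h-\lceil\log n\rceil,\ \lfloor n/64\rfloor\},\qquad S=\lceil(n/\ell)^{1/3}\rceil.$$
Then $\ell\ge2$, $\ell\ge(h-\log n)/128$, $S\ge4$, and $n\ge8\ell S$. Let $p$ be the largest power of two with $n/p\ge8\ell S$, and let $k=\lfloor n/p\rfloor$. We have
$$k\ge8\ell S,\qquad\frac n{16\ell S}<p\le\frac{S^2}8.$$
Let ${\cal I}$ be the interval $(k+1-2\ell S,\ k+1]$. For $m\in{\cal I}$, put $\sigma(s,m-s)=1/S$ for $2S<s\le3S$. At all other sizes, let $\sigma$ bisect.

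Vertices at depth less than $\log p$ have size at least $2k$, and so are bisected. This produces $p$ independent subtrees, each of size $k$ or $k+1$. In each of them, the vertices with size in ${\cal I}$ form a path from its root. Each step of the path splits off a subtree of size in $(2S,3S]$. That size lies below ${\cal I}$ and is smaller than the size of the sibling.

After $j$ steps, the remaining size lies between $k-3jS$ and $k+1-j(2S+1)$. So the path makes at least $\lfloor\ell/2\rfloor+1$ steps and at most $\ell$ steps. Everything below the paths is bisected, whence
$$d(t)\le\log p+\ell+\lceil\log\lceil n/p\rceil\rceil=\lceil\log n\rceil+\ell\le h.$$
The same bound holds for every reorientation of $\sigma$.

Let ${\cal E}_j$ be the set of pairs $(s,m-s)$ used on the $j$-th path after its first step. It has at least $\lfloor\ell/2\rfloor\ge\ell/3$ elements. A path visits at most one size in $(m+2S,m+3S]$, because its steps exceed $S$. It therefore steps onto a given size $m$ with probability at most $1/S$, and a given pair lies in ${\cal E}_j$ with probability at most $1/S^2$. By (\ref{occ}) with $\mu=1/8$,
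$$u_n\ge\frac{p\ell}{4n}\ge\frac1{64S}\ge\frac1{128}\left(\frac\ell n\right)^{1/3}.$$
Since $\varepsilon_n=1/n$, Lemma 4(a) gives the lower bound for large $n$.

{\it Part (c).} Suppose that $(i+j)/\min(i,j)\le b$ on the support of $\sigma$. In a tree of positive probability, $|t(v)|\ge x$ implies $s(v)\ge x/b$. By (\ref{light}), Theorem 1(b) applies with $W=bn$, and the pointwise redundancy is at most $C(b/n)^{1/3}$.

For the converse, let $\sigma$ be uniform, for each $m$, on the pairs with $i+j=m$ and $\min(i,j)\ge m/4$. Each such pair has probability at most $4/m$. Let $k=\lceil n^{1/3}\rceil\ge128$. Grow the tree from the root, stopping at each vertex of size at most $k$, and condition on the result. The $p$ stopped vertices have sizes in $(k/4,k]$, so $n/k\le p\le4n/k$. Their subtrees are conditionally independent.

Consider the left child of the $j$-th stopped vertex. Its size exceeds $k/16$, and takes any given value with probability at most $16/k$. Given its size, it uses any given rule with probability at most $64/k$. Let ${\cal E}_j$ consist of its unordered pair of child labels if these are unequal, and let ${\cal E}_j$ be empty otherwise. Then ${\cal E}_j$ is nonempty with probability at least $1/2$, and contains a given pair with probability at most $2048/k^2$. Applying (\ref{occ}) with $\mu=8192$ gives $u_n\ge cn^{-1/3}$.

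All reorientations of $\sigma$ belong to $\Sigma_1^*$, with $b=4$. Lemma 4(b) with $a_n=n^{-1/3}$ completes the proof.

\section{Optimal Coding of Depth-Centric Binary Tree Sources}

In this section $\kappa=2$, so that $F_{d+1}$ is the set of trees of depth $d$. Their sizes range from $d+1$ to $2^d$, and only one of them has size $2^d$. Define
$${\cal R}_2(n,d)=\inf_\psi\ \sup\{R_{d+1}(\psi,\sigma):\sigma\in\Sigma_2,\ \E_{d+1}|t|^{-1}\le1/n\}.$$

\head{Theorem 5.}
\begin{itemize}
\item[{\bf (a)}] For every $\sigma\in\Sigma_2$, the pointwise redundancy of $\phi$ at $t$ is at most $C\sqrt{d(t)/|t|}$.
\item[{\bf (b)}] For all sufficiently large $d$ and all $n$ with $d+1\le n\le2^{d-1}$,
$${\cal R}_2(n,d)\asymp\frac{\Phi(n,d)}n\asymp\begin{cases}\sqrt{d/n},&n\le d^3,\\(d^2/n)\log(2n/d^3),&n\ge d^3.\end{cases}$$
\item[{\bf (c)}] If $|i-j|$ is bounded on the support of $\sigma$, and in particular if $\sigma\in\Sigma_2^*$, then the pointwise redundancy of $\phi$ is $O(|t|^{-1}\log^2|t|)$. For every code $\psi$, there is a $\sigma\in\Sigma_2^*$ whose trees in $F_m$ all have the same size $n_m$ and for which
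$$\limsup_m\frac{n_m}{\log^2n_m}R_m(\psi,\sigma)>0.$$
\end{itemize}

{\it Proof.} Part (a) follows from Theorem 1(c) and (\ref{Phi}). The function $y\mapsto\Phi(y,d)$ is concave and vanishes at $0$, so $x\mapsto x\Phi(1/x,d)$ is concave and nondecreasing. Theorem 1(c) and Jensen's inequality, applied to $1/|t|$, give the upper bound in (b).

{\it Lower bound in (b).} It suffices to find $\sigma$ such that, on $F_{d+1}$,
\begin{equation}
\varepsilon_{d+1}\le1/n,\qquad|t|\le9n\hbox{ almost surely},\qquad\E_{d+1}U(t)\ge c\,\Phi(n,d).
\label{goal}\end{equation}
Indeed, all reorientations of $\sigma$ then satisfy the constraint in the definition of ${\cal R}_2$. Lemma 4(a) gives ${\cal R}_2(n,d)\ge(c\,\Phi(n,d)-2)/n$, and $\Phi(n,d)\ge d\ln2$ by (\ref{Phi}).

Call a label $m$ {\it thin} if it always uses $m\to(m-1,1)$, and {\it doubling} if it always uses $m\to(m-1,m-1)$. If $\nu$ is binomial with mean $\mu\ge1$, then $\E\nu^2\le2\mu^2$, and the Paley--Zygmund inequality gives $\Pr[\nu\ge\mu/2]\ge1/8$. Hence
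\begin{equation}
\E\log(1+\nu)\ge\tfrac1{16}\log(1+\mu).
\label{bin}\end{equation}

{\it Case 1: $n\le2^{d/2}$.} Put $\ell=\lfloor d/4\rfloor$ and $S=\min\{\lceil\sqrt{n/d}\rceil,\lfloor d/8\rfloor\}$, so that $\ell S^2\le n$. Let $p$ be the least power of two with $p\ge n/(\ell S)$. Define $\sigma$ on successive labels as follows.
\begin{itemize}
\item The labels $2,\ldots,2S+1$ are thin.
\item Each of the next $\ell$ labels $m$ uses $m\to(m-1,s)$, with $s$ uniform on $\{S+1,\ldots,2S\}$.
\item The next $\log p$ labels are doubling, and all later labels are thin.
\end{itemize}
Since $p\le n$, we have $2S+\ell+\log p\le d$. A tree of depth $d$ therefore contains exactly $p$ subtrees with label $2S+\ell+1$, and they are independent. A subtree with label $s\le2S+1$ has $s$ leaves, so each of the $p$ subtrees has size between $\ell S$ and $4\ell S$. Thus $n\le|t|\le8n+d\le9n$.

For each of the $\ell S$ pairs $(s,m-1)$ in the second item, $\nu_{s,m-1}$ is binomial with mean $p/S\ge n/(\ell S^2)\ge1$. By (\ref{bin}),
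$$\E_{d+1}U(t)\ge\frac{\ell S}{16}\log\left(1+\frac n{\ell S^2}\right).$$
If $S=\lceil\sqrt{n/d}\rceil$, this is at least $c\sqrt{nd}$. Otherwise $\ell S\ge cd^2$ and $n/(\ell S^2)\ge\max\{1,n/d^3\}\ge\sqrt{n/d^3}$. Either way, (\ref{goal}) holds.

{\it Case 2: $2^{d/2}<n\le2^{d-1}$.} Put $\ell=\lfloor d/8\rfloor$, $\eta=1/(10\ell^2)$, and $p=2^{\lceil\log n\rceil+1-2\ell}$. Then $2\ell+\log p\le d$, $p\ge2^{d/4}$, and $2n\le p4^\ell<4n$. Define $\sigma$ as follows.
\begin{itemize}
\item The labels $2,\ldots,\ell+1$ are doubling.
\item Each of the next $\ell$ labels $m$ uses $m\to(m-1,s)$ with probability $\eta$ for each $s\le\ell$, and uses $m\to(m-1,m-1)$ otherwise.
\item The next $\log p$ labels are doubling, and all later labels are thin.
\end{itemize}
There are $p$ independent subtrees with label $2\ell+1$. Each has size at most $4^\ell$, and mean size at least $4^\ell(1-\ell\eta)^\ell\ge0.9\cdot4^\ell$. So $|t|\le4n+d\le5n$. For large $d$, Hoeffding's inequality gives
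$$\Pr[\,|t|<1.5n\,]\le\Pr[\,|t|<0.75\,p4^\ell\,]\le e^{-0.045p}\le n^{-3},$$
and hence $\varepsilon_{d+1}\le1/n$.

The leftmost path of each of the $p$ subtrees passes through every label up to $2\ell+1$. For each of the $\ell^2$ unequal pairs $(s,m-1)$ in the second item, $\nu_{s,m-1}$ is therefore at least a binomial variable with mean $p\eta$. For large $d$ this mean is at least $2^{d/5}$. By (\ref{bin}), $\E_{d+1}U(t)\ge cd^3\ge c\,\Phi(n,d)$, and (\ref{goal}) holds.

{\it Part (c).} Suppose that $|i-j|\le b$ on the support of $\sigma$, and let $P_\sigma(t)>0$. Then $G(t)\le(2b+1)d(t)$. Labels drop by at most $b+1$ along an edge, so every leaf has depth at least $d(t)/(b+1)$. It follows that $d(t)\le(b+1)\log|t|$. Thus $G(t)=O(\log|t|)$, and Theorem 1(a) gives the upper bound.

For the converse, let $\sigma(1,1)=1$ and $\sigma(m-1,m-2)=1$ for $m\ge3$. All reorientations of $\sigma$ lie in $\Sigma_2^*$, with $b=1$. Their trees in $F_m$ have a common size $n_m$, with $\log n_m\asymp m$. For $0\le i\le m-3$, the number of vertices with label $m-i$ is the $(i+1)$-st Fibonacci number, and these vertices share one pair of unequal child labels. So $U(t)\ge cm^2$ for $m\ge3$. Lemma 4(b) with $a_m=n_m^{-1}\log^2n_m$ completes the proof.

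\section{Optimal Coding of Dominated Binary Tree Sources}

The preceding improvements use the product form of $P_\sigma$. We now show that under domination alone, only the constant in (\ref{old}) can be improved, and we find its best value. The argument of \cite{zyk} leads to the coefficient $K+2$ in front of $r\log(1/r)$. Part (a) below is that argument with one distribution changed, and part (b) is the matching converse.

\head{Theorem 6.} Let $K$ be a positive integer.
\begin{itemize}
\item[{\bf (a)}] For $\psi\in\{\phi_0,\phi\}$, $\lambda\in\Lambda_K$, and $t\in\T$, we have, with $r=r(t)$,
$$|t|^{-1}\{L[\psi(t)]+\log\lambda(t)\}\le(K+1)r\log(1/r)+7r.$$
\item[{\bf (b)}] Let $B$ be an integer which is sufficiently large in terms of $K$, and let $\psi$ be any code. There are $\lambda\in\Lambda_K$ and trees $t_n\in\T_n$, $n\ge2$, with $\lambda(t_n)=1$ and the following property. For all large $n$, the ratio $r=r(t_n)$ lies in $[1/(3B),2/B]$, and
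$$n^{-1}L[\psi(t_n)]\ge(K+1)r\log(1/r)-(2K+5)r.$$
\end{itemize}
In (b), the source which emits $t_n$ with probability one is dominated by $\lambda$, and the left side is its average redundancy on $\T_n$.

{\it Proof.} For (a), put $n=|t|$ and $N=N(t)$. We use the following fact, established in the proof of Theorem 2 of \cite{zyk}. There are disjoint final subtrees $x_1,\ldots,x_N$ of $t$, together containing all its leaves, such that every probability distribution $q$ on $\T^*$ satisfies
$$L[\phi_0(t)]\le5(N-1)-\sum_{i=1}^N\log q(x_i).$$
Take $q(x)=r(1-r)^{|x|-1}\lambda(x)/\sum_{y\in\T_{|x|}}\lambda(y)$, with $0^0=1$. The geometric factors contribute $N\log(1/r)-(n-N)\log(1-r)\le N\log(e/r)$. The normalizing sums contribute at most $K\sum_i\log|x_i|\le KN\log(1/r)$. Finally, $\prod_i\lambda(x_i)\ge\lambda(t)$. Since $L[\phi(t)]\le L[\phi_0(t)]+2$, part (a) follows.

For (b), we first define sets ${\cal A}_j\subset\T_j$. Let ${\cal A}_1=\{t^*\}$ and ${\cal A}_2=\T_2$. Write $(x,y)$ for the tree with left subtree $x$ and right subtree $y$. For $j\ge3$, let ${\cal A}_j$ consist of the trees $(t^*,x)$ with $x\in{\cal A}_{j-1}$, together with the trees $(x,t^*)$ if $\card({\cal A}_{j-1})\le j^K/4$. By induction, $\card({\cal A}_j)\le\max\{1,j^K/2\}$.

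The cardinality therefore fails to double for infinitely many $j$, and at each such $j$ it exceeds $j^K/4$. Since $2(j-1)^K\ge j^K$ for large $j$, it follows that $\card({\cal A}_j)\ge j^K/4$ for all large $j$. Thus ${\cal A}=\bigcup_{B<j\le2B}{\cal A}_j$ has at least $B^{K+1}/4$ elements.

Draw $y_1,y_2,\ldots$ independently and uniformly from ${\cal A}$, and put $x_0=t^*$, $x_i=(x_{i-1},y_i)$. For $|x_i|<n\le|x_{i+1}|$, let $t_n=(x_i,y)$, where $y=y_{i+1}$ if $n=|x_{i+1}|$, and $y$ is a fixed element of ${\cal A}_{n-|x_i|}$ otherwise. The set consisting of all $t_n$ and all members of all ${\cal A}_j$ is closed under taking final subtrees. Put $\lambda=1$ on this set, and $\lambda(t)=1/\card(\T_{|t|})$ elsewhere.

Since $\card(\T_{i+j})\ge\card(\T_i)\card(\T_j)$, we have $\lambda(t)\le\lambda(t_L)\lambda(t_R)$ for all $t\in\T$. The sum of $\lambda$ over $\T_n$ is at least $1$. It is at most $\card({\cal A}_n)+2\le n^K$ for $n\ge4$, and at most $\card(\T_n)\le n$ for $n\le3$. Hence $\lambda\in\Lambda_K$.

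By Kraft's inequality, at most $\card({\cal A})^i/i^2$ trees have codeword length at most $i\log\card({\cal A})-2\log i$. The tree $x_i$ is uniform on a set of $\card({\cal A})^i$ trees, so it is the left subtree of one of them with probability at most $i^{-2}$. By the Borel--Cantelli lemma, we may fix $y_1,y_2,\ldots$ so that for all large $i$,
$$L[\psi(t_n)]\ge i((K+1)\log B-2)-2\log i,\qquad|x_i|<n\le|x_{i+1}|.$$
For these $n$, we have $Bi\le n\le3Bi$, and $N(t_n)-i$ is nonnegative and bounded independently of $i$. So for large $n$, $1/(3B)\le r\le2/B$ and $L[\psi(t_n)]\ge N(t_n)((K+1)\log B-3)$. Substituting $\log B\ge\log(1/r)-2$ completes the proof.

\section{Conclusions}

For a family of leaf-centric or depth-centric sources closed under reorientation, a universal code exists exactly when depth is negligible compared with size, and the code $\phi$ is then universal. For other families, existence is decided by the spine. The code $\phi$ attains the optimal order of redundancy under a depth constraint and on the families $\Sigma_1^*$ and $\Sigma_2^*$, and it attains the optimal leading constant for dominated sources.

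We have not determined the constant factors in Theorems 4 and 5, or the optimal rate for monotone sources. Unlike the representation of \cite{mnsw}, our code is not designed to support navigation in the compressed tree. It would be of interest to know whether fast navigation is compatible with the rates obtained here.

\end{document}
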